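# LCK manifolds of algebraic codimension one are blow-ups of Vaisman manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to biholomorphism, the compact non-Kähler locally conformally Kähler manifolds of algebraic codimension one. They are exactly the smooth blow-ups of quasi-regular Vaisman manifolds along ideals cosupported at finitely many points. The conclusion already holds if the manifold is covered by a compact family of curves, with no assumption on its meromorphic functions.

## 1. Introduction

A Hermitian form $\omega$ is *locally conformally Kähler* (LCK) if $d\omega=\theta\wedge\omega$ for a closed 1-form $\theta$, the *Lee form*. A compact LCK manifold of dimension $n\ge2$ is non-Kähler exactly when $[\theta]\neq0$ [Va].

The metric is *Vaisman* if $\theta$ is nonzero and parallel. The dual vector field $\xi$ and $J\xi$ then generate a holomorphic action of $\mathbb C$. The Vaisman manifold is *quasi-regular* if this action factors through an elliptic curve. We write $a(M)$ for the algebraic dimension.

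### Previous results

Let $M$ be a compact non-Kähler LCK manifold with $a(M)=n-1$.

* For $n=2$, $M$ is a blow-up of a minimal elliptic surface (Kodaira), and that surface is Vaisman (Belgun [Be]).
* For $n=3$, Angella, Parton and Vuletescu [APV] described $M$ in terms of elliptic quasi-bundles. They assumed the strong factorization conjecture and the existence of suitable smooth minimal models.
* In arbitrary dimension, the best result I know is due to Ornea, Verbitsky and Vuletescu [OVV3]. They show that $M$ is bimeromorphic to an isotrivial elliptic fibration. Their Main Theorem gives an alteration $X\to M$, with $X$ smooth, such that $X$ is a modification of a principal elliptic bundle over a projective manifold.

The last theorem describes $M$ only up to an uncontrolled alteration and an uncontrolled modification. We determine $M$ itself, weaken the hypothesis, and prove a converse.

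### New results

A *covering family* of $M$ consists of a compact complex manifold $T$ and an irreducible compact analytic set $\mathcal Z\subset T\times M$ projecting onto both factors. We require that, for $t$ in a Zariski open subset of $T$, the members $Z_t\subset M$ are irreducible, positive-dimensional and pairwise distinct. The fibres of a meromorphic fibration are an example. We do not assume that $T$ is algebraic or Kähler.

A compact variety is in *class $\mathcal C$* if it is bimeromorphic to a compact Kähler manifold. All curves are in class $\mathcal C$.

**Theorem A.** *Let $M$ be a compact non-Kähler LCK manifold of dimension $n\geq 2$. The following are equivalent.*

* (a) *$a(M)=n-1$.*
* (b) *$M$ has a covering family whose general member is in class $\mathcal C$.*
* (c) *$M$ is the blow-up of a smooth compact quasi-regular Vaisman manifold $V$ along a coherent ideal with finite, possibly empty, cosupport.*

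*The manifold $V$ is unique. Conversely, every smooth blow-up as in* (c) *is a non-Kähler LCK manifold.*

**Corollary B.** *Let $M$ satisfy these conditions, and let $E$ be the elliptic curve acting on $V$.*

1. *The algebraic reduction of $M$ is a holomorphic map $M\to V/E$ onto a projective variety with quotient singularities. All but finitely many fibres, with their reduced structure, are smooth elliptic curves isogenous to $E$.*
2. *There is a **finite flat** surjection $X\to M$, with $X$ smooth, and a modification $X\to P$ which is **an isomorphism outside finitely many points** of $P$. Here $P$ is the restriction of a Hopf fibration $(\mathbb C^N\setminus0)/\langle q\rangle\to\mathbb P^{N-1}$ to a projective submanifold.*
3. *$M$ is Vaisman if and only if it contains no rational curve. Moreover $\operatorname{Bim}(M)=\operatorname{Aut}(V)$, and $b_1(M)$ is odd.*

Part 2 contains the Main Theorem of [OVV3]. We do not use the results of that paper.

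The main tool holds in any algebraic dimension. A *meromorphic action* of a connected complex Lie group $G$ on $M$ is a homomorphism $G\to\operatorname{Bim}(M)$ induced by a meromorphic map $A:G\times M\dashrightarrow M$ whose indeterminacy locus contains no slice $\{g\}\times M$. By the Künneth formula,
$$A^*[\theta]=c+[\theta],\qquad c\in H^1(G,\mathbb R).$$
We call the action *essential* if $c\ne0$.

**Theorem C.** *Let $M$ be a compact LCK manifold of dimension at least two with an essential meromorphic action of $G$. Then $M$ is the blow-up of a compact LCK manifold $V$ along an ideal with finite cosupport, and the induced action of $G$ on $V$ is holomorphic. The Lee class of $M$ is the pull-back of that of $V$.*

The key observation is Lemma 2.3: the Lee class vanishes along the indeterminacy locus of any meromorphic map to an LCK manifold. This forces Weil's regularization of the action to be compact and to be a holomorphic image of $M$.

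## 2. The Lee class and meromorphic maps

Manifolds are complex and connected. A *Zariski open* set is the complement of a nowhere dense closed analytic subset. Cohomology has real coefficients unless indicated. We write $I(\phi)$ for the indeterminacy locus of a meromorphic map $\phi$. Resolution of singularities is used freely, as are three standard facts.

* **(F1)** If $N^0$ is Zariski open in a connected normal space $N$, then $H^1(N)\to H^1(N^0)$ is injective. It is bijective if $N$ is smooth and $N\setminus N^0$ has codimension at least two. Hence meromorphic maps from manifolds induce pull-backs on $H^1$, and bimeromorphic maps of manifolds induce isomorphisms.
* **(F2)** A proper surjective holomorphic map of manifolds is injective on $H^1$, since the image of $\pi_1$ has finite index.
* **(F3)** A meromorphic map between compact manifolds is holomorphic if the target contains no rational curve.

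In Sections 2–4, $(M,\omega,\theta)$ is a compact LCK manifold of dimension $n\ge2$ with $[\theta]\ne0$. A map $h$ from a manifold to $M$ is *essential* if $h^*[\theta]\neq0$.

The first lemma is a form of the "lemma on fibrations" [OPV, APV]. The second is Vaisman's argument [Va], as extended in [APV].

**Lemma 2.1.** *Let $p:Y\to T$ be a proper surjective holomorphic map of manifolds, with $k=\dim Y-\dim T\ge1$. Let $h:Y\to M$ be holomorphic, and suppose $(p,h)$ is an immersion at some point.*

* (i) *If $h^*[\theta]=p^*b$ with $b\in H^1(T)$, then $b=0$.*
* (ii) *Suppose $h$ is essential and $p$ is a submersion with connected fibres over a Zariski open set $T^0$. Then $h$ is essential on every fibre over $T^0$.*

*Proof.* (i) Write $h^*\theta=p^*\beta+du$ with $[\beta]=b$, and put $\Omega=e^{-u}h^*\omega$. Then $d\Omega^k=k\,p^*\beta\wedge\Omega^k$. On the connected set of regular values of $p$, the fibre integral $v=p_*\Omega^k$ is smooth, nonnegative and not identically zero. It satisfies $dv=kv\beta$, so it vanishes nowhere. Thus $\beta=\frac1k\,d\log v$ on this set, and $b=0$ by (F1).

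(ii) Put $Y^0=p^{-1}(T^0)$. The sequence $H^1(T^0)\to H^1(Y^0)\to H^1(Y_t)$ is exact. If $h^*[\theta]$ vanished on $Y_t$, it would vanish on $Y^0$ by (i), and on $Y$ by (F1). ∎

**Lemma 2.2.** *Let $Y$ be a compact manifold in class $\mathcal C$ of dimension $k\ge2$. If a holomorphic map $h:Y\to M$ is an immersion at some point, then it is not essential.*

*Proof.* After a modification, $Y$ has a Kähler form $\kappa$. Write $h^*\theta=\alpha+\bar\alpha+du$, with $\alpha$ a closed holomorphic 1-form. The form $\Omega=e^{-u}h^*\omega$ satisfies $\partial\bar\partial\Omega=\alpha\wedge\bar\alpha\wedge\Omega$. By Stokes,
$$\int_Y i\alpha\wedge\bar\alpha\wedge\Omega\wedge\kappa^{k-2}=0 .$$
Since $\Omega$ is semipositive and generically positive, $\alpha=0$. ∎

**Lemma 2.3.** *Let $\phi:N\dashrightarrow M$ be meromorphic and $j:Z\to N$ holomorphic, where $N$ and $Z$ are manifolds, not necessarily compact. If $j(Z)\subset I(\phi)$, then $j^*\phi^*[\theta]=0$.*

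*Proof.* Let $\Gamma$ be the normalization of the graph of $\phi$, with projections $r:\Gamma\to N$ and $s:\Gamma\to M$. The equality $s^*[\theta]=r^*\phi^*[\theta]$ holds over $N\setminus I(\phi)$. By (F1) it holds on $\Gamma$.

By Zariski's main theorem, the fibres of $r$ over $I(\phi)$ have positive dimension. So all fibres of the proper map $W=Z\times_N\Gamma\to Z$ have positive dimension. Since $W$ has countably many irreducible components, one of them maps onto $Z$ and has dimension greater than $\dim Z$.

Let $Y$ be a resolution of this component, with its maps $p:Y\to Z$ and $h:Y\to M$. The map $W\to Z\times M$ has finite fibres, so $(p,h)$ is generically an immersion. Also $h^*[\theta]=p^*(j^*\phi^*[\theta])$. Apply Lemma 2.1(i). ∎

## 3. Compact families of curves

In this section a *family of curves* is a pair of holomorphic maps $p:Y\to T$ and $h:Y\to M$, with $Y,T$ compact manifolds and $\dim T\ge1$, together with a Zariski open set $T^0\subset T$ such that:

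* over $T^0$, the map $p$ is a submersion with connected one-dimensional fibres $Y_t$;
* $h|_{Y_t}$ is essential for $t\in T^0$;
* each curve of $M$ equals $h(Y_t)$ for only finitely many $t\in T^0$.

We put $Y^0=p^{-1}(T^0)$ and shrink $T^0$ when convenient.

Let $T'$ be a compact manifold of positive dimension. Suppose $T'\to T$ is generically finite onto its image and that this image meets $T^0$. Resolving the main component of $Y\times_TT'$ gives another family of curves, which we call a *base change*. By the Grauert–Remmert extension theorem, every connected finite étale cover of $T^0$ comes from a base change.

We first exclude families that are bimeromorphically products. Products themselves carry no LCK metric with nonzero Lee class ([OVV2] when a factor is a curve, [St] in general; see also [Is]). Here we must allow degenerate forms on a modification of the product.

**Lemma 3.1.** *No family of curves admits a holomorphic map $r:Y\to C$ to a compact Riemann surface such that $(r,p):Y^0\to C\times T^0$ is an isomorphism.*

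*Proof.* Suppose $r$ exists. Then $Y\to C\times T$ is a modification. By Hironaka's Chow lemma [Hi], we may assume it is a composition of blow-ups with smooth centres. In particular $p^{-1}(D)$ is Kähler for small balls $D\subset T$.

Since $H^1(Y)=H^1(C)\oplus H^1(T)$, we can write, omitting pull-backs,
$$h^*\theta=\alpha+\bar\alpha+\beta+du .$$
Here $\alpha\ne0$ is a holomorphic 1-form on $C$, and $\beta$ is a closed real 1-form on $T$. Put
$$\Omega=e^{-u}h^*\omega,\qquad v(t)=\int_{Y_t}\Omega\quad(t\in T^0).$$

*The function $\log v$ is bounded.* Locally over $T$, the form $\Omega$ is dominated by a Kähler form, whose integral over $Y_t$ does not depend on $t\in T^0$. This bounds $v$ above. By Lelong's inequality, the areas of compact curves in $M$ have a positive lower bound. This bounds $v$ away from zero.

Locally write $\beta=d\psi$. The real $(1,1)$-form $\sigma=-i\partial\bar\partial\psi=-i\,d\beta^{0,1}$ is globally defined and exact on $T$. On $T^0$ put
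$$R=\sigma+i\partial\bar\partial\log v=i\partial\bar\partial\log w,\qquad w=e^{-\psi}v .$$

*The form $R$ is semipositive.* Restrict to a small holomorphic disc $\Delta\subset T^0$ with coordinate $t$. On $C\times\Delta$, the form $\Omega'=e^{-\psi}\Omega$ satisfies
$$\partial\Omega'=\alpha\wedge\Omega',\qquad \partial\bar\partial\Omega'=\alpha\wedge\bar\alpha\wedge\Omega' .$$
Let $z_1$ be a local coordinate on $C$ and $z_2=t$. Write $\alpha=\lambda\,dz_1$, $\Omega'=i\sum\Omega_{jk}\,dz_j\wedge d\bar z_k$ and $d\mu=i\,dz_1\wedge d\bar z_1$. Integration over the fibres gives
$$w=\int_C\Omega_{11}\,d\mu,\qquad w_t=-\int_C\lambda\,\Omega_{21}\,d\mu,\qquad w_{t\bar t}=\int_C|\lambda|^2\,\Omega_{22}\,d\mu .$$
We have $|\Omega_{21}|^2\le\Omega_{11}\Omega_{22}$, with strict inequality where $h|_{C\times\Delta}$ has rank two. By Cauchy–Schwarz, $|w_t|^2\le w\,w_{t\bar t}$. This inequality is strict if the rank is two somewhere on $C\times\{t\}$. Thus $R\geq0$, and the kernel of $R$ at $t$ is contained in
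$$K_t=\{\zeta\in T_tT:\ dh(\partial_{z_1},0)\wedge dh(0,\zeta)=0\text{ along }C\times\{t\}\}.$$

*The form $R$ is positive definite somewhere.* The spaces $K_t$ are cut out by linear equations holomorphic in $t$. They therefore form a holomorphic bundle on the open set where their dimension is minimal. Suppose this bundle is nonzero, and let $\Delta$ be an integral disc of a nonvanishing local section. Then $h$ has rank at most one on $C\times\Delta$. Apply the constant rank theorem near a point where $dh(\partial_{z_1},0)\neq0$. The irreducible curves $h(Y_t)$ share an open piece for all nearby $t\in\Delta$, so they coincide. This contradicts the definition of a family.

Finally, the locally bounded plurisubharmonic functions $\log w$ extend across $T\setminus T^0$. So $R=\sigma+i\partial\bar\partial f$ extends to a closed positive current on $T$, with $f$ bounded. Let $m=\dim T$. The Bedford–Taylor product $R^m$ [BT] is a positive measure, and it is nonzero by the previous paragraph. But
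$$R^m-\sigma^m=i\partial\bar\partial\Big(f\sum_{j=0}^{m-1}R^j\wedge\sigma^{m-1-j}\Big).$$
Hence $\int_TR^m=\int_T\sigma^m=0$, a contradiction. ∎

**Lemma 3.2.** *In a family of curves, the fibres $Y_t$ with $t\in T^0$ have genus one.*

*Proof.* Genus zero is impossible because the fibres are essential. Suppose the genus is at least two.

After a base change, $T\setminus T^0$ is a normal crossing divisor and the Jacobians carry a level-3 structure. By Borel's extension theorem [Bo], the period map extends holomorphically from $T^0$ to $T$, with values in the projective Baily–Borel compactification.

Suppose the period map is generically finite onto its image. Then $T$ is Moishezon, so it contains a compact curve meeting $T^0$. Base change to the normalization of this curve. Now $Y$ is a compact surface whose fibre $F$ satisfies $K_Y\cdot F>0$. Thus $(K_Y+mF)^2>0$ for large $m$, and $Y$ is projective [BHPV, IV.6]. The map $h$ is essential and has two-dimensional image. This contradicts Lemma 2.2.

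Otherwise, base change to a resolution of a positive-dimensional component of a fibre of the period map, chosen to meet $T^0$. By Torelli, all $Y_t$ with $t\in T^0$ are now isomorphic to one curve $C$. By Fischer–Grauert, $Y^0\to T^0$ is locally trivial. Since $\operatorname{Aut}(C)$ is finite, a further base change gives $Y^0=C\times T^0$.

A holomorphic map from a Zariski open subset of a manifold to a compact hyperbolic space extends holomorphically [Kw]. So the projection $Y^0\to C$ extends to $Y$, contradicting Lemma 3.1. ∎

**Lemma 3.3.** *For every family of curves there is an elliptic curve $E$ with the following properties.*

* (i) *$Y^0\to T^0$ is a holomorphic principal $E$-bundle.*
* (ii) *The action extends to a meromorphic map $E\times Y\dashrightarrow Y$.*
* (iii) *Every irreducible compact analytic set $Z\subset Y$ of positive dimension which meets $Y^0$ contains a fibre $Y_t$ with $t\in T^0$.*

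*Proof.* (i) The monodromy on $H^1(Y_t)$ is integral and fixes the nonzero class $h^*[\theta]$. It therefore fixes a primitive integral class. By duality it fixes a primitive $e_1\in H_1(Y_t,\mathbb Z)$.

Complete $e_1$ to an oriented basis $(e_1,e_2)$. The period ratio $\tau(t)$ lies in the upper half-plane and is well defined modulo $\mathbb Z$. So $e^{2\pi i\tau}$ is a bounded holomorphic function on $T^0$. It extends to the compact manifold $T$ and is constant. Hence $\tau$ is constant, and the monodromy, which has the form $e_2\mapsto e_2+ke_1$, is trivial.

Normalize the holomorphic 1-form on each fibre to have period $1$ on $e_1$. The dual vertical vector field is holomorphic. Its flow makes $Y^0$ a principal bundle under $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$.

For the other two parts we use the following claim.

*Claim. Let $N$ be a manifold and let $y_1,y_2:N\to Y$ be holomorphic with $py_1=py_2$. Suppose $N^0=y_1^{-1}(Y^0)$ is nonempty. Then the difference $y_2-y_1:N^0\to E$ extends holomorphically to $N$.*

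First let $N$ be a disc and $N^0$ the punctured disc. Let $S\to N$ be the relatively minimal smooth model of the pulled-back elliptic fibration. The maps $y_1,y_2$ give sections of $S$. In Kodaira's classification [BHPV, V.7–V.10], a fibre with trivial monodromy is a multiple of a smooth elliptic curve. A section forces the multiplicity to be one. So $S\to N$ is a submersion. The construction in (i) makes $S$ a principal $E$-bundle, and the difference extends.

In general, work near a point where $N\setminus N^0$ is a smooth hypersurface $\{s=0\}$ in a polydisc. The difference extends on each $s$-disc. Hence it is trivial on $\pi_1$ and lifts to a $\mathbb C$-valued function whose negative Laurent coefficients in $s$ vanish. So it extends across the hypersurface. The remaining set has codimension at least two. Near it we again lift to $\mathbb C$ and apply Riemann's second extension theorem. The claim follows.

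(ii) Take for $N$ a resolution of the main component of $Y\times_TY$. The image of
$$(y_2-y_1,\;y_1,\;y_2):N\to E\times Y\times Y$$
is analytic, and it is the closure of the graph of the action.

(iii) If $Z$ contains no such fibre, then $p|_Z$ is generically finite onto its image. Base change to a resolution $T'$ of $Z$, obtaining $Y'\to T'$. Let $y_1$ be the composition $Y'\to T'\to Z\subset Y$, and let $y_2:Y'\to Y$ be the natural map. By the claim, $r=y_2-y_1$ is a holomorphic map $Y'\to E$. It trivializes the family over a Zariski open set, contradicting Lemma 3.1. ∎

**Proposition 3.4.** *If $M$ satisfies* (b) *of Theorem A, then $M$ has an essential meromorphic action of an elliptic curve.*

*Proof.* Let $Y$ be a resolution of $\mathcal Z$, with maps $p:Y\to T$ and $h:Y\to M$. For $t$ in a Zariski open set $T^0$, the fibre $Y_t$ is a resolution of $Z_t$, and these $Z_t$ are pairwise distinct.

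By (F2), $h$ is essential. By Lemma 2.1(ii), it is essential on $Y_t$. By Lemma 2.2, $\dim Y_t=1$. Since $n\ge2$, we have $\dim T\ge1$. So this is a family of curves.

We show that $h$ is bimeromorphic. If $\dim Y>n$, a component of a fibre of $h$ through a point of $Y^0$ has positive dimension. By Lemma 3.3(iii) it contains some $Y_t$ with $t\in T^0$. This is impossible, since $h|_{Y_t}$ is nonconstant. So $h$ is generically finite.

Choose $x\in M$ general. Then $h^{-1}(x)\subset Y^0$, the map $h$ is étale along $h^{-1}(x)$, and $(p,h)$ is injective on $h^{-1}(x)$. Let $y,y'\in h^{-1}(x)$. The set $h^{-1}(Z_{p(y)})$ has a one-dimensional irreducible component through $y'$. By Lemma 3.3(iii), this component is $Y_{p(y')}$. Hence $Z_{p(y')}=Z_{p(y)}$. Therefore $p(y)=p(y')$, and $y=y'$.

Now transport the action of Lemma 3.3 to $M$ by $h$. It is essential because $h$ is essential on the orbits $Y_t$. ∎

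## 4. Proof of Theorem C

Steps 2 and 3 follow Weil's regularization of birational actions [We, Za]. The LCK condition enters in the other steps.

Let $D=(G\times M)\setminus I(A)$, and write $gx=A(g,x)$ for $(g,x)\in D$. Let $\Gamma_g\subset M\times M$ be the closed graph of $g$. Define the Zariski open set
$$U=\{x\in M:(e,x)\in D\}.$$

**Step 1. Every point can be moved into $U$.** We claim that for every $x\in M$ the set
$$G_x=\{g\in G:\ (g,x)\in D,\ gx\in U\}$$
is open and dense in $G$.

The map $g\mapsto(g,x)$ pulls $A^*[\theta]$ back to $c\ne0$. By Lemma 2.3, the set $D_x=\{g:(g,x)\in D\}$ is nonempty, hence Zariski open in $G$.

The map $D_x\to G\times M$, $g\mapsto(e,gx)$, pulls $A^*[\theta]$ back to $c|_{D_x}$. This class is nonzero by (F1). By Lemma 2.3 again, $G_x$ is nonempty, hence Zariski open in $D_x$.

For $x\in U$, let $G_x'$ be the set of $g\in G_x$ which are local biholomorphisms at $x$. This set is also open and dense. Indeed, vanishing of the Jacobian at $x$ is an analytic condition on $g\in D_x$, and it fails at $g=e$.

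**Step 2. If $(x,y)\in\Gamma_g\cap(U\times U)$, then $g$ is a local biholomorphism at $x$ with value $y$.**

Choose $k\in G'_y$ with $kg\in G'_x$. The identity $(kg)x'=ky'$ holds for $(x',y')$ in a dense subset of $\Gamma_g$. By continuity it holds on a neighbourhood of $(x,y)$ in $\Gamma_g$. Near $(x,y)$, therefore, $\Gamma_g$ lies in the graph of the local biholomorphism $k^{-1}\circ(kg)$. Both have pure dimension $n$, so they agree there.

**Step 3. Construction of $V$.** Take a disjoint union of copies $\{g\}\times U$ of $U$, one for each $g\in G$. Define
$$(g,x)\sim(k,y)\iff(x,y)\in\Gamma_{k^{-1}g}.$$
By Step 2, this is an equivalence relation. It glues any two copies along a biholomorphism between dense open subsets, and the graph of this gluing map is closed in $U\times U$.

The quotient $V$ is therefore a Hausdorff space with a complex atlas, and each copy of $U$ is open and dense in it. The group $G$ acts by biholomorphisms through $k[g,x]=[kg,x]$. By definition,
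$$[g,x]=[e,gx]\qquad\text{for }x\in U,\ g\in G_x.\tag{4.1}$$

The action $G\times V\to V$ is holomorphic. It suffices to check this for the map $(k,x)\mapsto[k,x]$ on $G\times U$. Given $(k_0,x_0)$, choose $l$ with $lk_0\in G_{x_0}$. Near $(k_0,x_0)$, equation (4.1) gives $[k,x]=[l^{-1},(lk)x]$, which is holomorphic in $(k,x)$.

**Step 4. The map $\nu:M\to V$.** For $x\in M$, Step 1 allows us to put
$$\nu(x)=[g^{-1},gx],\qquad g\in G_x .$$
For fixed $g$, this formula is holomorphic on the open set $\{x:g\in G_x\}$. By (4.1), it equals $[e,x]$ at the points of $U$ in that set. Since $U$ is dense and $V$ is Hausdorff, these local maps agree on overlaps.

Thus $\nu$ is holomorphic on all of $M$. Its image is compact and dense, so it equals $V$. Hence $V$ is a compact manifold. As $\nu$ is injective on $U$, it is a modification. By (4.1), it conjugates the two actions.

**Step 5. The set $S=I(\nu^{-1})$ is finite.** Let $\vartheta\in H^1(V)$ be the class with $\nu^*\vartheta=[\theta]$. By (4.1) and (F1), the action map pulls $\vartheta$ back to $c+\vartheta$. In particular every orbit map $G\to V$ pulls $\vartheta$ back to $c\ne0$. By Lemma 2.3, $S$ contains no orbit.

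Suppose $S$ has a positive-dimensional component, and let $j:Z\to V$ be a resolution of it. By Lemma 2.3, $j^*\vartheta=0$.

The image of the map $G\times Z\to V$, $(g,z)\mapsto g\,j(z)$, is not contained in $S$. So $(G\times Z)\times_VM$ has a component which is a modification of $G\times Z$. Let $Y$ be a resolution of this component, with maps $p:Y\to G$ and $h:Y\to M$.

The map $p$ is proper and surjective, of relative dimension $\dim Z\ge1$. The map $(p,h)$ is generically an immersion. Since $j^*\vartheta=0$, we have $h^*[\theta]=p^*c$. Lemma 2.1(i) gives $c=0$, a contradiction.

Thus $\nu$ is an isomorphism over the complement of the finite set $S$.

**Step 6. $V$ is LCK.** We use Miyaoka's extension argument [Mi]. Choose disjoint coordinate balls centred at the points of $S$, and a representative $\theta_V$ of $\vartheta$ which vanishes on them. After a conformal change on $M$, we have $\theta=\nu^*\theta_V$.

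Let $\mathbb B$ be one of these balls, with coordinate $z$. The form $\omega$ is Kähler on $\nu^{-1}(\mathbb B)$. So $\nu_*\omega=i\partial\bar\partial\varphi$ on $\mathbb B$, where $\varphi$ is plurisubharmonic, and is smooth and strictly plurisubharmonic away from $0$.

Let $\chi$ be a cut-off function equal to $1$ near $0$. For small $\varepsilon>0$, the function $\varphi_1=\varphi+\varepsilon\chi\log|z|$ is strictly plurisubharmonic away from $0$ and tends to $-\infty$ at $0$.

On a slightly smaller ball containing $\operatorname{supp}\chi$, take a regularized maximum of $\varphi_1$ and $|z|^2-K$, with $K$ large. This function is smooth and strictly plurisubharmonic, and it equals $\varphi$ near the boundary. Using it in place of $\varphi$ in each ball gives an LCK form on $V$ with Lee form $\theta_V$.

**Step 7. $\nu$ is a blow-up.** The closed current $i\partial\bar\partial(\varphi\circ\nu)-\omega$ has order zero and is supported on $\nu^{-1}(0)$. By the support theorem [De, III.2], it equals $\sum a_i[D_i]$, where the $D_i$ are the exceptional prime divisors. The $a_i$ are nonnegative because $\varphi\circ\nu$ is plurisubharmonic.

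By Poincaré–Lelong, $\omega$ represents the Bott–Chern class $-\sum a_i\,c_1(D_i)$ on $\nu^{-1}(\mathbb B)$. Replace the $a_i$ by nearby nonnegative rational numbers. The new class still has a smooth representative which is positive near the compact set $\nu^{-1}(0)$.

Doing this at each point of $S$ and clearing denominators, we get an effective exceptional divisor $F$ such that $\mathcal O_M(-F)$ is $\nu$-ample. For large $m$, the bundle $\mathcal O_M(-mF)$ is $\nu$-very ample. Then $\nu$ is the blow-up of the ideal $\nu_*\mathcal O_M(-mF)\subset\mathcal O_V$, whose cosupport lies in $S$. ∎

## 5. Holomorphic actions of elliptic curves

The following proposition is essentially known. Part (i) is a case of Istrati's criterion [Is]. Parts (ii) and (iii) belong to the standard theory of quasi-regular Vaisman manifolds [OV1]. We include the proof in the form we need.

**Proposition 5.1.** *Let $(V,\omega,\theta)$ be a compact LCK manifold of dimension at least two with an essential holomorphic action of an elliptic curve $E$.*

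* (i) *$V$ has a quasi-regular Vaisman metric with the same Lee class, whose Lee field generates the action. It contains no rational curve.*
* (ii) *$V/E$ is a projective variety with quotient singularities.*
* (iii) *For some $0<|q|<1$ and positive integers $w_1,\dots,w_N$, a finite étale cover $V'$ of $V$ embeds in*
$$H_w=(\mathbb C^N\setminus0)/\langle\operatorname{diag}(q^{w_1},\dots,q^{w_N})\rangle .$$
*Its image is invariant under the $\mathbb C^*$-action with weights $w_i$.*

*Proof.* Dividing by the finite kernel, we may assume that $E=\mathbb C/\Lambda$ acts effectively.

(i) By a conformal change, replace $\theta$ by its average over $E$. Then replace $\omega$ by its average. The equation $d\omega=\theta\wedge\omega$ is preserved.

By Cartan's formula, $\theta$ is constant on each fundamental vector field. Since the action is essential, there is a fundamental field $\xi$ with $\theta(\xi)=1$ and $\theta(J\xi)=0$. In particular $\xi$ has no zeros, and the stabilizers are finite. Divide $\omega$ by the invariant function $\omega(\xi,J\xi)$. All these properties persist, and now $\omega(\xi,J\xi)=1$.

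Put $\gamma=\iota_{J\xi}\omega$, so that $\gamma(\xi)=-1$. From $L_{J\xi}\omega=0$ we get $d\gamma=\theta\wedge\gamma$. Hence
$$0=L_\xi\gamma=\iota_\xi(\theta\wedge\gamma)=\gamma+\theta .$$
So $\theta$ is the metric dual of $\xi$. Since $\xi$ is Killing and $\theta$ is closed, $\nabla\theta=0$.

Put $\eta=\iota_\xi\omega$. From $L_\xi\omega=0$ we get
$$-d\eta=\omega-\theta\wedge\eta.\tag{5.1}$$
On the normalization of a rational curve, $\theta=du$, and (5.1) would make the area form $e^{-u}\omega=-d(e^{-u}\eta)$ exact. So there are no rational curves.

(ii) The right side of (5.1) kills $\xi$ and $J\xi$, and equals $\omega$ on their orthogonal complement. It thus descends to a Kähler form $\omega_B$ on the orbifold $B=V/E$.

The connection $\theta\otimes\xi+\eta\otimes J\xi$ on $V\to B$ has curvature $-\omega_B\otimes J\xi$. The class of this curvature lies in $H^2(B,\mathbb Q)\otimes\Lambda$. Since $[\omega_B]\ne0$, the line $\mathbb RJ\xi$ is rational with respect to $\Lambda$, and a positive multiple of $[\omega_B]$ is rational. By Baily's orbifold Kodaira theorem [Ba], $B$ is projective.

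(iii) The class $c\in H^1(E)$ has kernel $\mathbb RJ\xi$, so it spans a rational line. The restriction $H^1(V)\to H^1(E)$ is defined over $\mathbb Q$. Hence there is a surjection $\rho:\pi_1(V)\to\mathbb Z$ whose restriction to $\Lambda=\pi_1(E)$ is a nonzero multiple of $c$.

Let $\tilde V$ be the corresponding cover. The $\mathbb C$-action lifts to it, and $\lambda\in\Lambda$ acts as the deck transformation $\rho(\lambda)$. Thus $\mathbb C^*=\mathbb C/(\Lambda\cap\mathbb RJ\xi)$ acts on $\tilde V$. Write $E=\mathbb C^*/\langle q\rangle$. Then $V'=\tilde V/\langle q\rangle$ is a finite étale cover of $V$.

The $\mathbb C^*$-action is proper with finite stabilizers. So $\tilde V$ is the complement of the zero section in an orbifold line bundle $L$ over $V'/E$, and the isotropy groups act faithfully on the fibres of $L$. Up to a constant, $\eta$ is a connection form on the associated circle bundle. By (5.1), either $L$ or $L^{-1}$ is positive. After inverting the coordinate on $\mathbb C^*$ if necessary, $L^{-1}$ is positive.

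The weighted Kodaira theorem [RT, §2] says that a positive orbifold line bundle with faithful isotropy is the restriction of $\mathcal O(1)$ under an orbifold embedding into a weighted projective space. Equivalently, $\tilde V$ embeds $\mathbb C^*$-equivariantly in $\mathbb C^N\setminus0$, with positive weights $w_i$. Choose the generator $q$ with $|q|<1$ and divide by it. ∎

## 6. Proofs of the main results

### Proof of Theorem A

(a)⇒(b). The algebraic reduction has irreducible one-dimensional general fibres [Ue]. Its graph is a covering family.

(b)⇒(c). Proposition 3.4 gives an essential meromorphic action of an elliptic curve. Theorem C gives the blow-up $\nu:M\to V$, with an essential holomorphic action on the LCK manifold $V$. By Proposition 5.1(i), $V$ is quasi-regular Vaisman.

(c)⇒(a). The action generated by the Lee field of $V$ is essential, because $\theta(\xi)=|\theta|^2$ is a nonzero constant. By Proposition 5.1(ii), $a(M)=a(V)\ge n-1$. By Lemma 2.2, $M$ is not Moishezon.

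*Uniqueness.* Two choices of $V$ are bimeromorphic and contain no rational curves. By (F3) they are isomorphic. This is a case of the uniqueness of minimal models in [OV2].

*The converse.* This is the usual construction for blow-ups (compare [OVV1, PS]). Let $\nu:M\to V$ be a smooth blow-up as in (c), with cosupport $S$. Choose an LCK form $\omega_V$ in the Vaisman conformal class whose Lee form vanishes on small balls around $S$.

In each ball, take generators $f_1,\dots,f_r$ of the ideal and a cut-off function $\chi$ equal to $1$ near the centre. The form $i\partial\bar\partial(\chi\log\sum|f_j|^2)$, defined away from the centre, extends smoothly to $M$. Near the exceptional fibre, it is the restriction of the Fubini–Study form under $\nu^{-1}(\mathbb B)\subset\mathbb B\times\mathbb P^{r-1}$.

Let $\Theta$ be the sum of these closed forms. For small $\varepsilon>0$, the form $\nu^*\omega_V+\varepsilon\Theta$ is positive. It is LCK, because $\Theta$ is supported where the Lee form vanishes. Its Lee class is nonzero by (F1), so $M$ is non-Kähler. ∎

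### Proof of Corollary B

**1.** The map $M\to V/E$ has connected fibres and a projective base of dimension $a(M)$, so it is an algebraic reduction. Away from the image of the finite set $S$, its fibres are $E$-orbits.

**2.** Take $V'\subset H_w$ as in Proposition 5.1(iii). Put $M'=M\times_VV'$ and $H=(\mathbb C^N\setminus0)/\langle q\rangle$.

Consider tuples $F=(F_1,\dots,F_N)$ of homogeneous polynomials of degrees $w_1,\dots,w_N$ whose only common zero is $0$. They form a nonempty open subset of a vector space. Each induces a finite flat $\mathbb C^*$-equivariant surjection $H\to H_w$.

The evaluation map $(F,z)\mapsto F(z)$ is a submersion for $z\ne0$. By parametric transversality, we can choose $F$ so that $H\to H_w$ is transverse to both $V'\to H_w$ and $M'\to H_w$. Then $V'\times_{H_w}H$ and $M'\times_{H_w}H$ are smooth of pure dimension $n$.

Let $P$ be a connected component of the first, and let $X=M\times_VP$ be its preimage in the second. The manifold $P$ is a compact $\mathbb C^*$-invariant submanifold of $H$. It is therefore the preimage of a projective submanifold under $H\to\mathbb P^{N-1}$.

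The map $P\to V$ is finite, flat and surjective, hence so is $X\to M$. The map $X\to P$ has connected fibres, so $X$ is connected. It is an isomorphism outside the finite preimage of $S$.

**3.** Vaisman manifolds satisfy (5.1) after scaling, so they contain no rational curves. Conversely, if $M$ contains none, then $\nu^{-1}$ is holomorphic by (F3), and $M=V$. By (F3) again, $\operatorname{Bim}(M)=\operatorname{Bim}(V)=\operatorname{Aut}(V)$. Finally $b_1(M)=b_1(V)$, and compact Vaisman manifolds have odd first Betti number [OV1]. ∎

## 7. Sharpness

**The cover in Corollary B(2) cannot always be étale.** Let $M=(\mathbb C^n\setminus0)/\langle\operatorname{diag}(q,\dots,q,q^2)\rangle$. Its connected finite étale covers have the same form. They contain no rational curves, so they are not nontrivial modifications of manifolds. By (5.1) and Stokes, their only curves are the $E$-orbits. The orbit of $(0,\dots,0,1)$ has stabilizer $\{\pm1\}$ and nontrivial holonomy. So none of these covers is a principal elliptic bundle. In particular, the action on $V$ in Theorem A need not be free.

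**General ideals are needed when $n\ge3$.** Blow up a point of $V$, and then a smooth curve of positive genus in the exceptional divisor. The result is LCK of algebraic codimension one. It has a non-rational exceptional divisor, so it is not obtained from $V$ by repeatedly blowing up points.

**The Vaisman conclusion fails in algebraic codimension two.** The Inoue surfaces $S^0$ are LCK and contain no curves, but they are not Vaisman [Be].
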